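\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}

\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Unbounded index and singular laminations]
{Unbounded Morse index, singular laminations, and scalar curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colding and De Lellis showed that, for each genus, every $3$-manifold has a
metric containing embedded minimal surfaces of that genus whose Morse indices
are unbounded and whose limit is a lamination with two singular points. The
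metric can be given positive scalar curvature whenever the manifold allows it.
We give a short proof. The degeneration comes from a flux identity, the index
from the concavity of the square root, and the genus from Hopf tori attached
at points which all the surfaces share.
\end{abstract}

\maketitle

\section{Introduction}

The genus of a closed embedded minimal surface does not control its Morse
index, even in a fixed $3$-manifold with $\Scal>0$. Colding and De Lellis
\cite{CD} proved this for every genus, with surfaces that degenerate to a
singular lamination. This note contains a short proof of their result; see
Theorems \ref{t:any} and \ref{t:psc} below.

Before \cite{CD}, metrics without index bounds had been found for tori by
Colding--Hingston \cite{CH} and for spheres by Hass--Norbury--Rubinstein
\cite{HNR}. Since then Calle--Lee \cite{CL} have produced limits with
helicoidal singularities, and Carlotto--Franz \cite{CF} have used the building
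blocks of \cite{CD} for free boundary surfaces. Recently Qiu--Yin \cite{QY}
obtained spheres of unbounded index for the lifts to $\Sp^3$ of an open set of
metrics on $\mathbf{RP}^3$, by a PDE gluing construction.

By a \emph{singular minimal lamination} $\cL$ of $M^3$ we mean a closed set
which is a disjoint union of smooth connected minimal surfaces, the
\emph{leaves}, and which has a lamination chart around all but finitely many
points. A lamination chart is a homeomorphism onto a box that takes each leaf
to a union of horizontal slices. The points without a chart form the
\emph{singular set}. We write $\Sigma_i\to\cL$ if the minimal surfaces
$\Sigma_i$ converge to $\cL$ in the Hausdorff distance and their curvatures
are locally uniformly bounded away from the singular set.

\begin{Thm}[\cite{CD}]\label{t:any}
Let $M$ be a $3$-manifold and $g\geq0$ an integer. For a suitable smooth
metric, $M$ contains closed, connected, orientable, embedded minimal surfaces
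$\Sigma_i$ of genus $g$ whose Morse indices tend to infinity and such that
$\Sigma_i\to\cL$. Here $\cL$ is a singular minimal lamination with exactly two
singular points. Both lie on one leaf, and that leaf is a strictly stable
$2$-sphere.
\end{Thm}

\begin{Thm}[\cite{CD}]\label{t:psc}
If $M$ admits a metric with $\Scal>0$, then the metric in Theorem \ref{t:any}
can be chosen with $\Scal>0$.
\end{Thm}

The plan of the proof is that of \cite{CD}, which builds on \cite{HNR} and
\cite{HL}. One finds rotationally symmetric spheres in a dumbbell with round
ends, adds $g$ families of tori by connected sums, and finally adds $M$. We
carry it out differently in three respects.

First, the spheres all contain one great circle, as was noticed in \cite{CD}.
There the sums are formed away from this circle, at a point where nearby
surfaces are parallel. Only one surface passes through such a point, so the
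neck has to be deformed until the others match up, and its scalar curvature has
to be estimated again. A similar deformation is needed to prepare the tori. We
form the sums \emph{on} the common circle. Every surface then crosses a
symmetric neck as the fixed set of a reflection, and nothing has to be matched.
The neck is the dumbbell itself, and the tori are Hopf tori.

Second, both the existence of the spheres and the structure of their limit are
deduced from the flux identity \eqref{e:flux}.

Third, the index is bounded below by a one-line computation, \eqref{e:concave},
with no blow-up analysis or Jacobi fields.

Section \ref{s:spheres} constructs the spheres, and Section \ref{s:sums} proves
both theorems at once. The tori are described in Appendix \ref{s:tori}. Section
\ref{s:more} extends the theorems to several singular leaves. No statement from
\cite{CD} is used. Apart from basic facts about ODEs, we need two classical
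results.
\begin{itemize}
\item[(M)] (Monotonicity formula; see \cite[\S17]{Si}.) In a fixed closed
Riemannian $3$-manifold, a compact minimal surface which passes through the
center of a ball of radius $r$, and has no boundary in that ball, has area at
least $c(r)>0$.
\item[(GL)] (\cite{GL}; see also \cite{SY}.) Given two $3$-manifolds with
$\Scal>0$ and an open ball in each, their connected sum has a metric with
$\Scal>0$ which agrees with the given ones outside these balls.
\end{itemize}
We use (GL) only to attach $M$, in a region which the surfaces do not enter.

The \emph{Morse index} of a minimal surface is the largest dimension of a space
of normal variations on which the second variation of area is negative
definite. Lipschitz variations may be used to compute it. The surface is
\emph{strictly stable} if the second variation is positive definite. The unit
$3$-sphere has $\Scal=6$. We also use the principle behind \cite{HL}: a surface
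invariant under an isometric circle action has invariant mean curvature, so it
is minimal as soon as it is critical among invariant surfaces.

\section{The dumbbell and its minimal spheres}\label{s:spheres}

Fix a smooth odd function $h:\RR\to\RR$ with
\[
h'<\tfrac12,\qquad h'(0)>0,\qquad h>0\ \text{ on }(0,4),\qquad
h(s)=4-s\ \text{ for }s\geq3 .
\]
(For $s\geq0$, round off the corner of $\min\{2s/5,\,4-s\}$.) Given $\tau>0$,
put $H(s)=\tau h(s/\tau)$. Let $d\omega^2$ be the unit round metric on $\Sp^2$,
and give $\Sp^2\times\RR$ the metric
\begin{equation}\label{e:metric}
W(s)\,(d\omega^2+ds^2),\qquad\text{where}\quad
\frac{W'}{W}=2\tanh H,\quad W(4\tau)=1 .
\end{equation}
Then $W$ is even, $W''(0)>0$, and $W'>0$ on $(0,4\tau)$. With $b=W'/W$, the
formula for a warped product gives
\[
\Scal=\frac{2-2b'-b^2/2}{W}=\frac{2\,(1-2H')}{W\cosh^2H}>0 .
\]
For $s\geq3\tau$ we have $W=\cosh^{-2}(s-4\tau)$, so
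\begin{equation}\label{e:round}
(\omega,s)\mapsto y=\Big(\frac{\omega}{\cosh(s-4\tau)},\ \tanh(s-4\tau)\Big)
\in\Sp^3\subset\RR^4
\end{equation}
is an isometric embedding of $\{s\geq3\tau\}$. Adding a point at each end
therefore gives a smooth metric with $\Scal>0$ on $\Sp^3$, the \emph{dumbbell}
$D_\tau$. Each of its ends $\{\pm s\geq3\tau\}$ is a unit sphere minus a ball
of radius $r_\tau=\arccos(\tanh\tau)$, and $r_\tau\to0$ as $\tau\to\infty$.

In the rest of this section $\tau=1$. Let $x=\omega_3$ be the height function
on $\Sp^2$, and set
\[
\Gamma=\{s=0\},\qquad C=\{s=4,\ x=0\}.
\]
In the coordinates \eqref{e:round}, $C$ is the great circle $\{y_3=y_4=0\}$.

\begin{Pro}\label{p:spheres}
In $D_1$ there are embedded minimal spheres $\Sigma_i$ and a singular minimal
lamination $\cL$, with leaves $\Gamma$ and $\Lambda^\pm\subset\{\pm s>0\}$,
such that:
\begin{itemize}
\item[(a)] In $\{s>3\}$, the surfaces $\Sigma_i$ and $\Lambda^+$ coincide with
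great spheres $G_i$ and $G_\infty$ containing $C$, and $G_i\to G_\infty$.
\item[(b)] $\Sigma_i\to\cL$. The singular set consists of the two poles
$\{x=\pm1\}$ of $\Gamma$, and $\Gamma$ is strictly stable.
\item[(c)] The index of $\Sigma_i$ for variations supported in $\{0<s<3\}$
tends to infinity.
\end{itemize}
\end{Pro}

We look for annuli of revolution $\{x=u(s)\}$ with $|u|<1$. Such an annulus has
area
\begin{equation}\label{e:area}
2\pi\int WQ\,ds,\qquad Q=\sqrt{1-u^2+(u')^2},
\end{equation}
so it is minimal if and only if
\begin{equation}\label{e:ode}
\Big(\frac{Wu'}{Q}\Big)'=-\frac{Wu}{Q}.
\end{equation}
This is a regular second order ODE on $\{|u|<1\}$. Since $u\equiv0$ is a
solution, all other solutions have only simple zeros. Define the \emph{flux} by
\[
F=WQ-u'\,\frac{Wu'}{Q}=\frac{W\,(1-u^2)}{Q}.
\]
Differentiating and using \eqref{e:ode}, we get
\begin{equation}\label{e:flux}
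F'=W'Q,\qquad\text{and hence}\qquad (F^2)'=(W^2)'\,(1-u^2).
\end{equation}
On $[0,4]$ the flux is therefore nondecreasing. As $W\leq1$ there, we also have
\begin{equation}\label{e:bounds}
1-u^2\geq F^2,\qquad |u'|\leq 1/F .
\end{equation}

For $m>0$ let $u_m$ be the solution with $u_m(0)=0$ and $u_m'(0)=m$. Its flux
satisfies $F_m(0)=W(0)/\sqrt{1+m^2}>0$. By \eqref{e:bounds}, $u_m$ exists on
all of $[0,4]$. It depends continuously on $m$ in $C^1[0,4]$.

\begin{Lem}\label{l:limit}
Every sequence $m_i\to\infty$ has a subsequence along which $u_{m_i}$ converges,
smoothly on compact subsets of $(0,4]$, to a solution $u_\infty$ of
\eqref{e:ode}. The flux of $u_\infty$ tends to $0$ as $s\to0$. The zeros of
$u_\infty$ are simple and accumulate at $0$.
\end{Lem}

\begin{proof}
Fix $\sigma\in(0,4]$ and let $I=[\sigma/4,\sigma/2]$. By \eqref{e:flux} and
\eqref{e:area}, for $s\in[\sigma,4]$,
\[
F_m(s)\geq\int_IW'Q\geq\frac1{2\pi}\,\Big(\min_I\frac{W'}{W}\Big)\,
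\Area\big(\{x=u_m\}\cap(\Sp^2\times I)\big).
\]
The annulus on the right crosses the slab $\Sp^2\times I$, so by (M) its area
has a positive lower bound independent of $m$. Now \eqref{e:bounds} and
\eqref{e:ode} give the convergent subsequence.

Write $u=u_\infty$ and $\rho=\sqrt{1-u^2}>0$. Since $F_{m_i}(0)\to0$,
integrating \eqref{e:flux} and passing to the limit gives
\begin{equation}\label{e:limitflux}
F(s)^2=\int_0^s(W^2)'\,\rho^2\,dt .
\end{equation}
Thus $F(s)\to0$ as $s\to0$. In particular $u\not\equiv0$, so its zeros are
simple.

Suppose that $u$ has no zero in some interval $(0,\delta]$. By \eqref{e:ode},
$Wu'/Q$ is monotone there. After decreasing $\delta$, both $u$ and $\rho$ are
then monotone on $(0,\delta]$. Whether $\rho$ increases or decreases, we have
$\rho(t)\leq\rho(s)/\rho(\delta)$ for $0<t\leq s\leq\delta$. Since
$W'(t)=O(t)$, \eqref{e:limitflux} gives $F(s)\leq Ks\,\rho(s)$ for some constant
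$K$. Consequently
\[
1+|(\arcsin u)'|\geq\frac Q\rho=\frac{W\rho}{F}\geq\frac{W(0)}{Ks}.
\]
The left side is integrable on $(0,\delta]$, because $\arcsin u$ is monotone
and bounded. The right side is not, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:spheres}]
\underline{The spheres}. We shoot and count crossings, as in \cite{Hs} and
\cite{CD}. Simple zeros persist under $C^1$ convergence, so by Lemma
\ref{l:limit} the number of zeros of $u_m$ in $(0,3)$ tends to infinity with
$m$. On the other hand, the number of zeros in $[0,4]$ is constant on any
interval of parameters $m$ on which $u_m(4)\neq0$. Hence $u_{m_i}(4)=0$ for
some sequence $m_i\to\infty$. Write $u_i=u_{m_i}$, and pass to a subsequence so
that $u_i\to u_\infty$ as in the lemma.

For $i\leq\infty$ let $k_i=u_i'(4)$. By \eqref{e:round}, the great sphere
$G_i=\{y_3=k_iy_4\}$ has the equation $x=k_i\sinh(s-4)$. It is minimal and
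contains $C$, and its profile has the same Cauchy data at $s=4$ as $u_i$.
Therefore $u_i=k_i\sinh(s-4)$ on $[3,4]$, and the hemisphere
$G_i\cap\{s\geq4\}$ caps off the annulus $\{x=u_i(s)\}$ smoothly.

For finite $i$ we obtain a disk in $\{s\geq0\}$. Since $W$ is even, the odd
extension of $u_i$ also solves \eqref{e:ode}. So this disk and its image under
the isometry $(\omega,s)\mapsto(-\omega,-s)$ form a smooth embedded minimal
sphere $\Sigma_i$. For $i=\infty$ we obtain an open disk
$\Lambda^+\subset\{s>0\}$, and we call its image $\Lambda^-$. This proves (a).
It also shows that $\Sigma_i$ converges smoothly to $\Lambda^+\cup\Lambda^-$
away from $\Gamma$.

\smallskip\noindent
\underline{The limit near $\Gamma$}. The sphere $\Gamma$ is minimal and strictly
stable because
\[
\frac{d^2}{dt^2}\Big|_{t=0}\Area\{s=t\varphi(\omega)\}
=\int_{\Sp^2}\big(W(0)\,|\nabla\varphi|^2+W''(0)\,\varphi^2\big).
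\]

Fix a band $U=\{|x|\leq\beta\}\subset\Sp^2$ with $0<\beta<1$. By
\eqref{e:flux}, the flux of $u_i$ satisfies
\[
F(s)^2\leq F(0)^2+W(s)^2-W(0)^2\qquad\text{for }|s|\leq4,
\]
where $F(0)=0$ if $i=\infty$. So $F$ is uniformly small when $|s|$ is small and
$i\leq\infty$ is large. Over $U$ we have
\[
|u_i'|\geq Q-1\geq W(0)(1-\beta^2)/F-1 .
\]
Thus, near each of its points which lies over $U$ and close to $\Gamma$, the
surface $\Sigma_i$ or $\Lambda^\pm$ is a graph $s=f(x)$ with $|f|+|f'|$ small
at that point.

For such graphs, minimality is the Euler--Lagrange equation of
\[
\int W(f)\sqrt{1+(1-x^2)(f')^2}\,dx .
\]
This is a regular ODE on $[-\beta,\beta]$, and $f\equiv0$ is a solution. By
continuous dependence on the Cauchy data, $f$ extends over the whole band and
is small in $C^2$. By uniqueness, the extended graph lies in the surface. (A
graph in $\Lambda^\pm$ cannot reach $\Gamma$, since $u_\infty$ is not monotone
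near $0$.) This bounds the curvatures of the $\Sigma_i$ away from the poles of
$\Gamma$.

It also shows that, near $U\times\{0\}$, the leaf $\Lambda^+$ is a union of
disjoint graphs $f_1>f_2>\cdots$ over $U$, one through each small zero of
$u_\infty$, and that $f_n\to0$ uniformly. The same holds for $\Lambda^-$ by
symmetry. Send the graph of $f_n$ to the level $f_n(0)$, do likewise below
$\Gamma$, and interpolate linearly on the vertical segments in between. This
gives lamination charts along the interior of $U\times\{0\}$. As $\beta$ is
arbitrary, the closure of $\Lambda^+\cup\Lambda^-$ is
$\cL=\Gamma\cup\Lambda^+\cup\Lambda^-$. The Hausdorff convergence of $\Sigma_i$
to $\cL$ now follows from the smooth convergence away from $\Gamma$.

It remains to see that the poles are singular. Between consecutive zeros,
$u_\infty$ has a critical point, at which $F=W\sqrt{1-u_\infty^2}$. Since
$F\to0$ and the sign of $u_\infty$ alternates, the corresponding circles on
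$\Lambda^+$ shrink alternately to the two poles. They are not contractible in
the annulus $\Lambda^+\cap\{s<4\}$. But in a small lamination chart around a
pole, each of them would lie in a single slice, which is a disk in that
annulus. So no such chart exists, and (b) is proved.

\smallskip\noindent
\underline{The index}. Let $s_1<s_2$ be consecutive zeros of $u=u_i$ in $(0,3)$.
On $[s_1,s_2]$ replace $u$ by $\sqrt{1+t}\,u$, with $|t|$ small. This varies a
minimal annulus and fixes its boundary. By \eqref{e:area}, the second variation
of area is
\begin{equation}\label{e:concave}
\frac{d^2}{dt^2}\Big|_{t=0}2\pi\!\int_{s_1}^{s_2}\!W\sqrt{Q^2+t\,((u')^2-u^2)}\,ds
=-\frac\pi2\int_{s_1}^{s_2}\!W\,\frac{((u')^2-u^2)^2}{Q^3}\,ds<0 .
\end{equation}
The inequality is strict because $u(s_1)=0\neq u'(s_1)$. The normal component
of the variation, extended by zero, is thus a Lipschitz direction of negative
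second variation on $\Sigma_i$. Different pairs of consecutive zeros give
directions supported in annuli with disjoint interiors. Since the number of
zeros tends to infinity, (c) follows.
\end{proof}

\section{Sums along the common circle; proof of Theorems \ref{t:any} and \ref{t:psc}}
\label{s:sums}

A \emph{round ball} will mean a ball isometric to a small ball in the unit
$3$-sphere. A \emph{central disk} in it is its intersection with a great sphere
through the center. The next lemma is the simplest case of the familiar fact
that the neck of \cite{GL} respects symmetries; cf.\ \cite{BB}.

\begin{Lem}\label{l:sum}
Let $N_1$ and $N_2$ be $3$-manifolds with $\Scal>0$, and let $\Phi:B_1\to B_2$
be an isometry between round balls $B_j\subset N_j$. There is a metric with
$\Scal>0$ on $N_1\#N_2$, unchanged outside these balls, with the following
property. Suppose that $S_j\subset N_j$ are embedded minimal surfaces, that
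$P=S_1\cap B_1$ is a central disk, and that $S_2\cap B_2=\Phi(P)$. Then $S_1$
and $S_2$, each minus a small disk, are joined by a cylinder to form an embedded
minimal surface $S_1\#S_2$. The cylinder depends smoothly on $P$.
\end{Lem}

\begin{proof}
Choose $\tau$ with $r_\tau$ less than the radius of $B_1$. Remove from $B_1$ and
$B_2$ the concentric balls of radius $r_\tau$. Identify the rest of $B_1$ with a
collar of the boundary of the end $\{s\geq3\tau\}$ of $D_\tau$. Using $\Phi$ and
$s\mapsto-s$, identify the rest of $B_2$ with the mirror image of this collar.
Inserting the neck $\{|s|\leq3\tau\}$ gives a smooth metric with $\Scal>0$.

By \eqref{e:round}, the disks $P$ and $\Phi(P)$ agree in the two collars with
$\gamma\times\RR$, where $\gamma\subset\Sp^2$ is the great circle of directions
tangent to $P$ at its center. The cylinder $\gamma\times\RR$ is the fixed set
of a reflection of \eqref{e:metric}, so it is totally geodesic.
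\end{proof}

The genus is supplied by the following lemma, which is proved in Appendix
\ref{s:tori}.

\begin{Lem}\label{l:tori}
There are a metric with $\Scal>0$ on $\Sp^3$, a round ball $B$ in it, and a
diameter $\ell$ of $B$ with the following property. Each central disk
$P\supset\ell$ equals $T_P\cap B$ for an embedded minimal torus $T_P$ which
depends smoothly on $P$.
\end{Lem}

\begin{proof}[Proof of Theorems \ref{t:any} and \ref{t:psc}]
Start with $D_1$, $\Sigma_i$ and $\cL$ from Proposition \ref{p:spheres}. Choose
$g$ disjoint round balls in $\{s>3\}$ with centers on $C$. By shrinking, we may
assume that they and the ball $B$ of Lemma \ref{l:tori} all have the same
radius.

Take one of these balls, and identify it isometrically with $B$ so that its
intersection with $C$ becomes $\ell$. By Proposition \ref{p:spheres}(a), the
surfaces $\Sigma_i$ and $\Lambda^+$ meet it in central disks $P_i\to P_\infty$,
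all containing $\ell$. The other two leaves miss it. Lemma \ref{l:sum} gives a
single metric with $\Scal>0$ on $D_1\#\Sp^3$ in which $\Sigma_i\#T_{P_i}$, for
every $i$, and $\Lambda^+\#T_{P_\infty}$ are embedded minimal surfaces. The
added pieces converge smoothly as $i\to\infty$.

Doing this in all $g$ balls, we get a metric with $\Scal>0$ on $\Sp^3$, closed
connected orientable embedded minimal surfaces of genus $g$, and their limit.
We still call them $\Sigma_i$ and $\cL$. Nothing has changed in $\{s\leq3\}$, so
(b) and (c) of Proposition \ref{p:spheres} continue to hold.

By the Hausdorff convergence, the set $\cL\cup\bigcup_i\Sigma_i$ is closed. It
has measure zero, so it misses some closed ball. Form the connected sum with $M$
inside this ball. For Theorem \ref{t:any}, extend the metric in any way over
$\Sp^3\#M\cong M$. For Theorem \ref{t:psc}, extend it using (GL).
\end{proof}

\section{Several singular leaves}\label{s:more}

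The same construction gives the following extension, which is also due to
\cite{CD}.

\begin{Thm}
Let $n\geq1$. Theorems \ref{t:any} and \ref{t:psc} hold with a limit $\cL$ whose
singular set consists of two points on each of $n$ strictly stable spherical
leaves.
\end{Thm}

\begin{proof}
Before attaching $M$, choose $n-1$ further disjoint round balls centered on $C$.
At each of them use Lemma \ref{l:sum} to attach a new copy of $D_1$, with $\Phi$
the identity map onto the same ball in the copy. Join $\Sigma_i$ to its copy and
$\Lambda^+$ to its copy. The genus does not change, and each copy of $\Gamma$
contributes two singular points.
\end{proof}

\appendix

\section{Hopf tori; proof of Lemma \ref{l:tori}}\label{s:tori}

The tori will be preimages of circles under the Hopf fibration
$p:\Sp^3\to\Sp^2$, as in \cite{Pi}. Positive scalar curvature will come from the
standard device of shrinking the fibers; see \cite[Chapter 9]{Be}.

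Let $(r,\theta)$ be polar coordinates on the unit sphere $\Sp^2$ about the north
pole. Since $\int_0^1\cot r\,dr=\infty$, there is a smooth
$\chi:[0,\pi]\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[1,\pi]$, with
$|\chi'|\leq\frac12\cot r$ on $(0,1]$. Define $k(r)>0$ by $k(0)=1$ and
$k'/k=-\chi\tan r$. Then $k$ is smooth on $\Sp^2$, it equals $\cos r$ near the
north pole, and
\[
\frac{\Delta k}{k}=-\chi'\tan r-2\chi-\chi(1-\chi)\tan^2r\leq\frac12 .
\]

Use a partition of unity to choose a connection form $\eta$ for the Hopf
fibration which equals $dz$ in a trivialization near the north pole. Here
$z\in\RR/2\pi\mathbf Z$ is the fiber coordinate. Give $\Sp^3$ the metric
\[
p^*d\omega^2+\eps^2k^2\eta^2 .
\]
In any local trivialization $\eta=dz+A$, where $A$ is a $1$-form on the base.
With $\zeta=\eps z$, the metric reads $d\omega^2+k^2(d\zeta+\eps A)^2$. As
$\eps\to0$ its scalar curvature therefore converges uniformly to that of the
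warped product $d\omega^2+k^2d\zeta^2$, which is $2-2\Delta k/k\geq1$. Fix
$\eps>0$ so small that $\Scal>0$.

The preimage of a simple closed curve $\gamma\subset\Sp^2$ is an embedded torus
of area $2\pi\eps\int_\gamma k$. It is thus minimal whenever $\gamma$ is a
geodesic of $k^2d\omega^2$. By reflection symmetry, this holds for each great
circle $\gamma_t=\{\sin r\,\sin(\theta-t)=0\}$ through the poles.

Near the fiber over the north pole the metric is
\[
dr^2+\sin^2r\,d\theta^2+\cos^2r\,d\zeta^2 .
\]
So $(w_1,w_2)=(e^{i\theta}\sin r,\ e^{i\zeta}\cos r)$ is a local isometry to the
unit sphere in $\mathbf C^2$. It takes this fiber into the great circle
$\{w_1=0\}$, and it takes $p^{-1}(\gamma_t)$ into the great sphere
$\{\operatorname{Im}(e^{-it}w_1)=0\}$. As $t$ varies, these are all the great
spheres containing that circle. Let $B$ be a small ball centered on the fiber,
and let $\ell$ be its intersection with the fiber. The tori $p^{-1}(\gamma_t)$
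then have the required property. \qed

\end{document}
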